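\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,authoryear]{natbib}
\usepackage[titletoc,title]{appendix}
\usepackage[shortlabels]{enumitem}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Stability and Strategy-Proofness on Single-Peaked Domains: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a stable matching rule give both sides of a marriage market a reason to be truthful? For rich and anonymous domains of preferences that are single-peaked on trees, Mandal showed that this is possible exactly when one side satisfies \textit{top dominance}, and that deferred acceptance is then weakly group strategy-proof.

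We give a short proof of this characterization that assumes no result from matching theory. Sufficiency comes from examining one rejection in the truthful run of deferred acceptance and one in the manipulated run. Necessity comes from the median of three nodes of a tree. We also shorten the proof of Mandal's impossibility theorem for non-bossy rules, by using a centroid in place of an enumeration of trees.
\end{abstract}

\section{Introduction}

A clearinghouse in a two-sided market would like its outcome to be \textit{stable}, so that no two participants wish to leave their partners for each other \citep{gale1962college}. It would also like its rule to be \textit{strategy-proof}, so that nobody profits from a false report. With unrestricted preferences it cannot have both \citep{roth1982economics}.

Does it help if preferences are \textit{single-peaked}, on a line \citep{black1948rationale} or on a tree \citep{demange1982single}? \citet{mandal2025compatibility} settles this question for the balanced marriage problem. On a rich and anonymous domain of such preferences, the two requirements are compatible if and only if one side satisfies the \textit{top dominance} condition of \citet{alcalde1994top}. In that event, a \textit{deferred acceptance (DA)} rule even withstands coalitions that mix men and women. The purpose of this paper is to prove that theorem briefly, in full, and from the definitions.

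\subsection{Overview of our results}

The theorems below are Mandal's, and our contribution is to their proofs. The characterization (Theorem \ref{theorem main}) has two substantial parts.

The first is that top dominance for women makes the men-proposing DA rule weakly group strategy-proof. \citet{mandal2025compatibility} takes this from a separate paper \citep{mandal2023equivalence}. We prove it in two paragraphs by comparing each of the two runs of the algorithm with the outcome of the other. The \textit{last} time the truthful run breaks up a couple of the manipulated outcome, a count shows that no man can gain. The \textit{first} time the manipulated run breaks up a couple of the truthful outcome, the woman concerned exhibits a violation of top dominance.

The second part is that top dominance is necessary. The original argument finds three special preferences by means of two cases and an auxiliary claim. It then determines three sets of stable matchings from six runs of DA and the extremal properties of their outcomes. We obtain the three preferences directly from a median, and we finish by pointing to blocking pairs, without running any algorithm.

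We also treat the second key result of \citet{mandal2025compatibility}: with at least five agents per side, no stable rule is non-bossy or strongly group strategy-proof (Theorem \ref{theorem impossibility}). Its original proof introduces a domain condition called rotation, proves it necessary in four cases, and refutes it on each of the three trees with five nodes. A centroid of the tree makes the condition and both case analyses unnecessary. The bound $n \geq 5$ enters as the inequality $n-2>n/2$.

\subsection{Related literature}

\citet{alcalde1994top} show that top dominance on the receiving side makes DA strategy-proof, and \citet{mandal2023equivalence} extends this to coalitions. The latter paper also shows that no man gains when a coalition manipulates the men-proposing rule, which is the conclusion of our first paragraph. That statement contains the theorem of \citet{dubins1981machiavelli}. It can be derived from the \textit{blocking lemma}, due to Hwang and proved in \citet{gale1985remarks}, which \citet{demange1987further} apply to coalitions from both sides.

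The pair we construct is a pair of the kind that the blocking lemma provides. The standard proof of the lemma (see \citealp{roth1990two}) has two cases, according to whether the men who gain have the same set of partners in both matchings, and in one case it follows the last proposal those men make. We borrow the idea of looking at a last event, which also appears, for another algorithm, in \citet{igarashi2025two}. Stopping at a different moment and counting lets us do without the cases.\footnote{For this step our benchmark is the standard proof just described. We claim no priority for a variation on so classical an argument, and we have not compared it line by line with the appendix of \citet{mandal2023equivalence}.} Our second paragraph adapts the first-rejection argument by which \citet{gale1962college} prove that DA is optimal for the proposers.

On the negative side, our preference profiles are those of \citet{mandal2025compatibility}, up to relabeling and small changes. They are in the tradition of the examples of \citet{roth1982economics} and \citet{kojima2010impossibility}. The median already occurs in the second case of Mandal's Lemma A.1, and we observe that it handles all configurations at once. Centroids go back to \citet{jordan1869assemblages}.

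For a complementary approach, see \citet{kuwahara2026limits}. They leave preferences unrestricted and determine how many blocking pairs a group strategy-proof rule must tolerate.

\subsection{Organization of the paper}

Sections \ref{section preliminaries} and \ref{section trees} set out the model and the preference restriction. Section \ref{section DA} recalls DA, Section \ref{section results} states the theorems, and Section \ref{section conclusion} concludes. Appendix \ref{appendix main} proves the characterization, and Appendix \ref{appendix impossibility} proves the impossibility theorem.

\section{Preliminaries}\label{section preliminaries}

\subsection{Basic notions and notations}

A \textbf{\textit{preference}} $P$ over a finite set is a strict linear order on it. Its best element is $\tau(P)$, and $x \mathrel{R} y$ means that $x \mathrel{P} y$ or $x=y$. When the elements of the set are numbered, $P$ is \textbf{\textit{of type $ijk$}} if it ranks element $i$ above element $j$ and element $j$ above element $k$, wherever the other elements may be. Types with four indices are read in the same way.

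\subsection{Model}

The set of agents $A$ consists of a set $M$ of $n \geq 3$ men and a set $W$ of $n$ women. Each agent $a$ has a set $\mathcal{P}_a$ of admissible preferences over the opposite side. The \textit{domain} is $\mathcal{P}_A=\prod_{a \in A}\mathcal{P}_a$, and its elements $P_A=(P_a)_{a \in A}$ are \textbf{\textit{preference profiles}}.

\begin{definition}[Richness and anonymity]
The domain is \textbf{\textit{rich}} if each agent can rank any member of the opposite side first with some admissible preference. It is \textbf{\textit{anonymous}} if all men share one admissible set $\mathcal{P}_{men}$ and all women share one admissible set $\mathcal{P}_{women}$.
\end{definition}

\subsection{Matching rules and their stability}

A \textbf{\textit{matching}} $\mu$ divides $A$ into $n$ man--woman couples, and $\mu(a)$ is the partner of $a$. A pair $(m,w) \in M \times W$ \textbf{\textit{blocks}} $\mu$ at $P_A$ if $w \mathrel{P_m} \mu(m)$ and $m \mathrel{P_w} \mu(w)$. A matching that no pair blocks is \textbf{\textit{stable}} at $P_A$. In particular, two agents who rank each other first are partners in every stable matching.

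A \textbf{\textit{matching rule}} $\varphi$ assigns a matching to each profile in $\mathcal{P}_A$, and $\varphi_a(P_A)$ is the partner it gives to $a$. The rule is \textbf{\textit{stable}} if each assigned matching is stable at its profile.

\subsection{Incentive properties of matching rules}

A \textit{deviation} by a nonempty coalition $C \subseteq A$ leads from a true profile $P_A \in \mathcal{P}_A$ to a reported profile $Q_A \in \mathcal{P}_A$ that agrees with $P_A$ outside $C$. Any agent $a$, in $C$ or not, \textbf{\textit{gains}} if $\varphi_a(Q_A) \mathrel{P_a} \varphi_a(P_A)$ and \textbf{\textit{loses}} if $\varphi_a(P_A) \mathrel{P_a} \varphi_a(Q_A)$.

\begin{definition}[Incentive properties]
A matching rule is
\begin{enumerate}[(i)]
\item \textbf{\textit{strategy-proof}} if nobody gains by deviating alone;
\item \textbf{\textit{weakly group strategy-proof}} if there is no deviation in which all members of the coalition gain;
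\item \textbf{\textit{strongly group strategy-proof}} if there is no deviation in which some member of the coalition gains and no member loses;
\item \textbf{\textit{non-bossy}} if a deviation by one agent that preserves that agent's partner always preserves the whole matching.
\end{enumerate}
\end{definition}

\section{Single-peakedness: Lines and trees}\label{section trees}

A preference $P$ over the nodes of a tree is \textbf{\textit{single-peaked}} if $x \mathrel{R} y$ whenever $x$ lies on the path from $\tau(P)$ to $y$. Paths include their endpoints. Fix a tree $T_M$ on the men and a tree $T_W$ on the women. The domain is a \textbf{\textit{tree-single-peaked subdomain}} if every admissible preference of a man is single-peaked on $T_W$ and every admissible preference of a woman is single-peaked on $T_M$. Taking both trees to be lines gives classical single-peakedness, so that case needs no separate treatment.

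\section{Deferred acceptance: Two basic properties}\label{section DA}

The men-proposing DA algorithm of \citet{gale1962college} starts with no man held and repeats the following step until all men are held.
\begin{quote}
Each man who is not held proposes to his favorite among the women who have not rejected him. Each woman with a new proposal then holds the best of her new proposers and the man she was holding, if any, and rejects the others.
\end{quote}
No man is rejected by all $n$ women, since they would then hold $n$ different men other than him. No proposal is repeated, so the algorithm ends with a matching, denoted by $D^M(P_A)$. Exchanging the two sides defines $D^W$. The next remark is immediate from the description.

\begin{remark}\label{remark DA}
Consider a run of the men-proposing algorithm, with the preferences used in that run.
\begin{enumerate}[(i)]
\item A man is rejected by exactly the women he ranks above his final partner, and he proposes to nobody he ranks below her.
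\item At the end of each step, a woman holds the best man who has proposed to her so far, if there is one. Her final partner is therefore the best of all her proposers.
\end{enumerate}
\end{remark}

Hence a woman whom a man prefers to his final partner has rejected him, and she prefers her own final partner to him. Thus $D^M$ is stable, and so is $D^W$.

\section{Results: A characterization and an impossibility}\label{section results}

\begin{definition}[Top dominance]
The domain satisfies \textbf{\textit{top dominance} for women} if no woman has admissible preferences $P$ and $P'$ such that, for some men $x$, $y$, and $z$,
\[
x \mathrel{P} y \mathrel{P} z \quad \text{and} \quad x \mathrel{P'} z \mathrel{P'} y.
\]
Exchanging the two sides defines \textbf{\textit{top dominance} for men}.
\end{definition}

The main result is Theorem$^*$ 1 of \citet{mandal2025compatibility}, which includes Theorem 1 of that paper as the case of two lines.

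\begin{theorem}[\citealp{mandal2025compatibility}]\label{theorem main}
For a rich and anonymous tree-single-peaked subdomain $\mathcal{P}_A$, the following are equivalent:
\begin{enumerate}[(a)]
\item\label{item TD} Top dominance holds for men or for women.
\item\label{item SP} Some stable matching rule on $\mathcal{P}_A$ is strategy-proof.
\item\label{item WGSP} Some stable matching rule on $\mathcal{P}_A$ is weakly group strategy-proof.
\item\label{item DA} $D^M$ or $D^W$ is stable and weakly group strategy-proof on $\mathcal{P}_A$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{appendix main}. Lemma \ref{lemma sufficiency} takes us from \ref{item TD} to \ref{item DA}, and the definitions take us on to \ref{item WGSP} and \ref{item SP}. If \ref{item TD} fails, Lemma \ref{lemma median} supplies three preferences on each side, from which we build a profile where every stable rule can be manipulated.

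The second result combines Proposition$^*$ 1 and Theorem$^*$ 2 of the same paper. It is proved in Appendix \ref{appendix impossibility} and is not used for Theorem \ref{theorem main}.

\begin{theorem}[\citealp{mandal2025compatibility}]\label{theorem impossibility}
Let $n \geq 5$. A stable matching rule on a rich and anonymous tree-single-peaked subdomain is neither non-bossy nor strongly group strategy-proof.
\end{theorem}

\section{Concluding remarks}\label{section conclusion}

The proofs show where each assumption is needed. In the sufficiency argument, top dominance is used only in the last line, and richness, anonymity, and single-peakedness are not used at all. In each negative argument, the tree serves only to supply one node that lies between others: a median for strategy-proofness and a centroid for non-bossiness. Every tree has such nodes, which explains why the theorems do not depend on its shape.

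\begin{appendices}

\section{Proof of Theorem \ref{theorem main}}\label{appendix main}

We begin with two lemmas, one for each direction.

\subsection{Lemma \ref{lemma sufficiency} and its proof}

\begin{lemma}\label{lemma sufficiency}
On any domain with top dominance for women, $D^M$ is weakly group strategy-proof.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lemma sufficiency}}]
Suppose all members of a coalition gain by deviating from $P_A$ to $Q_A$. Put $\mu=D^M(P_A)$ and $\nu=D^M(Q_A)$. Then $\mu \neq \nu$, and every agent who does not gain reports truthfully.\medskip

\noindent\textbf{The run at $P_A$: no man gains.} Suppose the set $S$ of men who gain is nonempty. In this run, each man in $S$ is rejected by his $\nu$-partner. Pause at the end of the step in which the last of these rejections occurs. Each of the $|S|$ women in $\nu(S)$ now holds a man she prefers to her $\nu$-partner. Some man in $S$ has just been rejected and is held by nobody, so some $w \in \nu(S)$ holds a man $m \notin S$. By Remark \ref{remark DA} and because $m \notin S$,
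\[
\mu(w) \mathrel{R_w} m \mathrel{P_w} \nu(w)
\quad \text{and} \quad
w \mathrel{R_m} \mu(m) \mathrel{R_m} \nu(m).
\]
Neither $w$ nor $m$ gains, so both report truthfully. As $m \neq \nu(w)$, the second chain gives $w \mathrel{P_m} \nu(m)$. Hence $(m,w)$ blocks $\nu$ at $Q_A$, contradicting the stability of $D^M$.\medskip

\noindent\textbf{The run at $Q_A$: top dominance fails.} No man gains, so all men report truthfully. Since $\mu \neq \nu$, some man loses, and in this run he is rejected by his $\mu$-partner. Take the first step in which some woman $w$ rejects $\mu(w)$. Let $m$ be the man she holds at the end of that step, so that $m \mathrel{Q_w} \mu(w)$. When $m$ proposed to $w$, he had not been rejected by $\mu(m) \neq w$, so $w \mathrel{P_m} \mu(m)$. Stability of $\mu$ at $P_A$ then gives $\mu(w) \mathrel{P_w} m$. Thus $Q_w \neq P_w$, so $w$ gains:
\[
\nu(w) \mathrel{P_w} \mu(w) \mathrel{P_w} m.
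\]
In particular, $\nu(w) \neq m$. Since $\nu(w)$ is her best proposer in this run,
\[
\nu(w) \mathrel{Q_w} m \mathrel{Q_w} \mu(w).
\]
The last two displays contradict top dominance for women.
\end{proof}

\subsection{Lemma \ref{lemma median} and its proof}

\begin{lemma}\label{lemma median}
If a rich and anonymous tree-single-peaked subdomain violates top dominance for men, then the women can be numbered so that $\mathcal{P}_{men}$ contains preferences of types $123$, $132$, and $213$. The same holds with the sides exchanged.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lemma median}}]
Take $P,P' \in \mathcal{P}_{men}$ with $x \mathrel{P} y \mathrel{P} z$ and $x \mathrel{P'} z \mathrel{P'} y$. Let $c$ be the median of $x,y,z$ in $T_W$, that is, the node of the $y$--$z$ path nearest to $x$. It lies on the path between any two of the three.

The paths from $\tau(P)$ to $x$ and to $y$ together cover the $x$--$y$ path, so one of them contains $c$. Hence $c \mathrel{R} x$ or $c \mathrel{R} y$, and either way $c \mathrel{R} y \mathrel{P} z$. Symmetrically, $c \mathrel{R'} z \mathrel{P'} y$. In particular, $c$, $y$, and $z$ are distinct. Number them $1$, $2$, and $3$. Then $P$ is of type $123$ and $P'$ is of type $132$. Richness provides a preference with peak $y$, which is of type $213$ because $c$ lies on the $y$--$z$ path.
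\end{proof}

\subsection{Completion of the proof of Theorem \ref{theorem main}}

Lemma \ref{lemma sufficiency}, with the sides exchanged if necessary, gives \ref{item TD} $\implies$ \ref{item DA}. The implications \ref{item DA} $\implies$ \ref{item WGSP} $\implies$ \ref{item SP} hold by definition.

For \ref{item SP} $\implies$ \ref{item TD}, suppose top dominance fails on both sides, and let $\varphi$ be a stable rule. Number both sides as in Lemma \ref{lemma median}, and fix one admissible preference of each of the three types for each side. Table \ref{table SP} defines three profiles. For $k \geq 4$, agents $m_k$ and $w_k$ have fixed preferences that rank each other first. They are partners in every stable matching, so we ignore them.

\begin{table}[H]
\centering
\begin{tabular}{c|ccc|ccc}
\hline
Profile & $m_1$ & $m_2$ & $m_3$ & $w_1$ & $w_2$ & $w_3$ \\
\hline\hline
$P_A$ & $123$ & $213$ & $123$ & $213$ & $123$ & $123$ \\
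$P'_A$ & $123$ & $213$ & $123$ & $213$ & $\mathbf{132}$ & $123$ \\
$P''_A$ & $\mathbf{132}$ & $213$ & $123$ & $213$ & $123$ & $123$ \\
\hline
\end{tabular}
\caption{Profiles for Theorem \ref{theorem main}, with deviations from $P_A$ in bold}
\label{table SP}
\end{table}

At all three profiles, first choices among the six agents form the cycle
\begin{equation}\label{equation cycle}
m_1 \to w_1 \to m_2 \to w_2 \to m_1.
\end{equation}
An agent on this cycle who ranks index $3$ below indices $1$ and $2$ cannot have a partner of index $3$ in a stable matching, since that agent would block with his or her predecessor on the cycle. At each profile, this applies to both $m_1$ and $m_2$ or to both $w_1$ and $w_2$. So $m_3$ is matched to $w_3$, and $\varphi$ selects one of
\[
\mu=[(m_1,w_1),(m_2,w_2),(m_3,w_3)], \qquad
\nu=[(m_1,w_2),(m_2,w_1),(m_3,w_3)].
\]
The pair $(m_3,w_2)$ blocks $\mu$ at $P'_A$, and the pair $(m_1,w_3)$ blocks $\nu$ at $P''_A$. Therefore $\varphi(P'_A)=\nu$ and $\varphi(P''_A)=\mu$. If $\varphi(P_A)=\mu$, then $w_2$ gains by deviating to $P'_A$. If $\varphi(P_A)=\nu$, then $m_1$ gains by deviating to $P''_A$. So $\varphi$ is not strategy-proof. \qed

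\section{Proof of Theorem \ref{theorem impossibility}}\label{appendix impossibility}

\subsection{Lemma \ref{lemma centroid} and its proof}

\begin{lemma}\label{lemma centroid}
In a rich and anonymous tree-single-peaked subdomain with $n \geq 5$, the women can be numbered so that $\mathcal{P}_{men}$ contains a preference of type $1423$ with peak $w_1$ and a preference of type $213$ with peak $w_2$. The same holds with the sides exchanged.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{lemma centroid}}]
Let $w_1$ be a centroid of $T_W$, that is, a node minimizing the sum of the distances to all nodes. Each component of $T_W-w_1$ has at most $n/2$ nodes, since moving one edge into a larger component would reduce the sum.

Take $P \in \mathcal{P}_{men}$ with peak $w_1$, and call its second choice $w_4$. Since $n-2>n/2$, two of the remaining women lie in different components. Call them $w_2$ and $w_3$, with $w_2 \mathrel{P} w_3$. Then $P$ is of type $1423$. Richness provides a preference with peak $w_2$, which is of type $213$ because $w_1$ lies on the $w_2$--$w_3$ path.
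\end{proof}

\subsection{Completion of the proof of Theorem \ref{theorem impossibility}}

Let $\varphi$ be a stable rule. Number both sides as in Lemma \ref{lemma centroid}, and use the preferences it provides in Table \ref{table NB}. An entry $i\cdots$ stands for a fixed admissible preference whose peak has index $i$. For $k \geq 5$, agents $m_k$ and $w_k$ have fixed preferences that rank each other first, and we ignore them as before.

\begin{table}[H]
\centering
\begin{tabular}{c|cccc|cccc}
\hline
Profile & $m_1$ & $m_2$ & $m_3$ & $m_4$ & $w_1$ & $w_2$ & $w_3$ & $w_4$ \\
\hline\hline
$P_A$ & $1423$ & $213$ & $4\cdots$ & $3\cdots$ & $213$ & $1423$ & $4\cdots$ & $3\cdots$ \\
$P'_A$ & $1423$ & $213$ & $4\cdots$ & $\mathbf{213}$ & $213$ & $1423$ & $4\cdots$ & $3\cdots$ \\
$P''_A$ & $1423$ & $213$ & $4\cdots$ & $3\cdots$ & $213$ & $1423$ & $4\cdots$ & $\mathbf{213}$ \\
\hline
\end{tabular}
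\caption{Profiles for Theorem \ref{theorem impossibility}, with deviations from $P_A$ in bold}
\label{table NB}
\end{table}

Consider a stable matching at any of these profiles. First choices again form the cycle \eqref{equation cycle}, and all four agents on it rank index $3$ below indices $1$ and $2$. So none of them has a partner of index $3$. In at least one of the pairs $(m_3,w_4)$ and $(m_4,w_3)$, the two agents rank each other first and are therefore partners. The remaining agent of index $3$ must then be matched to the remaining agent of index $4$. Hence $\varphi$ selects one of
\begin{align*}
\mu&=[(m_1,w_1),(m_2,w_2),(m_3,w_4),(m_4,w_3)],\\
\nu&=[(m_1,w_2),(m_2,w_1),(m_3,w_4),(m_4,w_3)].
\end{align*}
The pair $(m_4,w_2)$ blocks $\mu$ at $P'_A$, and the pair $(m_1,w_4)$ blocks $\nu$ at $P''_A$. So $\varphi(P'_A)=\nu$ and $\varphi(P''_A)=\mu$, and one of these differs from $\varphi(P_A)$. The agent $a \in \{m_4,w_4\}$ whose deviation causes this difference keeps the same partner. Thus $\varphi$ is not non-bossy.

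Finally, $m_1$ prefers his partner in $\mu$ to his partner in $\nu$ at all three profiles. Take the change in the report of $a$ in the direction that turns $\nu$ into $\mu$. This is a deviation by $\{a,m_1\}$ in which $m_1$ gains and $a$ does not lose, so $\varphi$ is not strongly group strategy-proof. \qed

\end{appendices}

\end{document}
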